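# Persuasion under a speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** How should a sender persuade when the speed at which she produces information is limited, but its form is not? We solve this problem for any compact state space, any bounded upper semi-continuous flow payoff and any subadditive measure of information. The value is the unique pointwise solution of a Bellman equation. Solving $N$ static persuasion problems in sequence determines it to within $1/N$ of the range of payoffs. Along every optimal path, the shadow price of information only falls. Under mutual information and other additive measures, concealing results is worthless, and with finitely many actions the sender reveals only her recommendations and uses no Brownian signal while information remains valuable. In contrast with the Brownian model of Escudé and Sinander, slowness does not distort the long-run outcome with two states, and it can increase information with three.

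## 1 Introduction

A limit on how fast evidence can be gathered does not dictate what kind of evidence is gathered.

A drug maker with a fixed research budget can run a stream of small trials, or screen for a rare but decisive finding. An agency advising a government can choose which aspect of a problem to investigate first. Meanwhile, doctors prescribe and governments act on whatever is known so far.

What is such an expert's best plan, and what is it worth? Escudé and Sinander (2023), henceforth ES, answer this question for two states and one Brownian signal, whose intensity is the sender's only choice. Absent a speed limit, Kamenica and Gentzkow (2011) answer it for arbitrary signals by concavification. This paper gives an equally general solution of the slow problem. Our sender may use any signal process, provided that the information generated in each interval of time is at most proportional to its length.

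Our main result is that this dynamic problem reduces to static ones (Theorem 1). Start with a low price of information, and solve the static persuasion problem at that price. Truncate the resulting value, raise the price, and repeat. One pass through $N$ prices gives the dynamic value with an error of at most $1/N$ of the range of payoffs. The bound does not depend on the number of states, the speed, the discount rate or the measure of information. The same pass yields a nearly optimal policy made of at most $N$ experiments, run at Poisson times.

A single pass suffices because the shadow price of information falls along every optimal path, whatever the news (Theorem 2). The sender therefore never returns to a belief at which information is worth more to her than it is now.

We then ask how much is learned in the end. ES find that a tight speed limit can stop the sender well short of the unconstrained optimum. We show that this is due to the continuity of Brownian paths. If their sender may use jumps, at the same speed, then her long-run outcome is an unconstrained optimum however slow she is (Proposition 1). With three states, a slow sender may provide strictly *more* information than an unconstrained one (Proposition 2).

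For additive measures, such as mutual information, we go further. The sender gains nothing from learning privately and timing her disclosures (Theorem 3). With finitely many actions, and for as long as information has value, every optimal policy reveals only the recommended actions and has no Brownian component (Theorem 4).

Two limits of scope should be noted. The decision-maker behaves myopically, as he does in the Markov perfect equilibria of ES. And we do not solve the different problem in which there are many states but paths must be continuous.

### 1.1 Related literature

The closest work studies flexible learning before a single decision. Zhong (2022) finds that Poisson signals are optimal, and characterises the solution for two states. Hébert and Woodford (2023) compare jumps with diffusions for general divergences. Sannikov and Zhong (2024) treat stopping problems with many states and a posterior-separable speed limit, by duality and concavification with a time-dependent multiplier; see Zhong (2025) for an application. In Georgiadis-Harris (2021), the decision comes at an exogenous random time, which is akin to a convex flow payoff. To our knowledge, no earlier solution covers arbitrary flow payoffs with many states. Theorems 1 and 2 also dispense with posterior separability, and Section 6 shows that the method covers stopping problems.

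Among models of dynamic persuasion, Ely (2017) and Renault, Solan and Vieille (2017) have an evolving state and no speed limit. Che, Kim and Mierendorff (2023) have a Poisson technology and a receiver who chooses when to stop.

We borrow several ideas. The static problems are those of Gentzkow and Kamenica (2014). Subadditivity is from Bloedel and Zhong (2025), and the dilution of experiments appears in Pomatto, Strack and Tamuz (2023). Our one-pass construction resembles Dijkstra's (1959) algorithm and the index algorithm of Varaiya, Walrand and Buyukkoc (1985), and the falling price recalls Weber's (1992) prevailing charge. The function $V$ in Appendix E is modelled on the Lagrangian of Le Treust and Tomala (2019). The idea of improving a policy by garbling it into recommendations appears in Steiner, Stewart and Matějka (2017) and Zhong (2022).

### 1.2 Roadmap

Section 2 sets out the model. Section 3 finds the value, and Section 4 describes optimal policies. Section 5 treats concealment and the form of news, and Section 6 adds costs and stopping.

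## 2 Model

### 2.1 State and payoffs

A fixed state lies in a compact metric space $\Theta$. Beliefs form the compact metric space $X=\Delta(\Theta)$, with the weak topology, and the prior is $p_0$. At each instant, a decision-maker acts optimally given the public belief $p$. This gives the sender a flow payoff $u(p)$, where $u$ is bounded and upper semi-continuous (usc). She discounts at rate $r>0$. Write $\omega=\sup u-\inf u$, and assume $\omega>0$.

### 2.2 The sender's information provision

A *split* is a distribution $\pi\in\Delta(X)$ of posteriors. Its mean is $\bar\pi$, and $\Pi(p)$ is the set of splits with mean $p$. Information is measured by a function $C:\Delta(X)\to[0,\infty]$ with two properties.

**(C1)** $C$ is lower semi-continuous, and vanishes exactly on point masses.

**(C2)** $C$ is *subadditive*: for every random split $\rho$,
$$C(\mathbf E\rho)\le C(\operatorname{Law}\bar\rho)+\mathbf E\,C(\rho).$$

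Property (C2) says that a two-stage experiment contains no more information than its stages do on average. It implies that $C$ is convex on each $\Pi(p)$. Call $C$ *additive* if (C2) always holds with equality.

For a random belief $q$, write $C(q\mid\mathcal G)=C(\operatorname{Law}(q\mid\mathcal G))$. Applying (C2) to conditional laws gives, for $\mathcal G\subseteq\mathcal F$,
$$C(q\mid\mathcal G)\le C\big(\mathbf E[q\mid\mathcal F]\,\big|\,\mathcal G\big)+\mathbf E\big[C(q\mid\mathcal F)\,\big|\,\mathcal G\big],\tag{1}$$
with equality if $C$ is additive.

Mutual information is additive. So is every *posterior-separable* measure $C(\pi)=\int H\,d\pi-H(\bar\pi)$ with $H$ continuous and strictly convex. The maximum of finitely many such measures satisfies (C1) and (C2), but need not be additive.

**Definition 1.** A *policy* is a càdlàg $X$-valued martingale $(p_t)$ starting at $p_0$, on a filtration $(\mathcal F_t)$ satisfying the usual conditions, such that
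$$C(p_t\mid\mathcal F_s)\le\lambda(t-s)\quad\text{a.s., for all }s<t.$$

Here $\lambda>0$ is the speed limit. The sender's value is
$$v(p_0)=\sup_{\text{policies}}\int_0^\infty re^{-rt}\,\mathbf E\,u(p_t)\,dt .$$

By the *ES setting* we mean that $X=[0,1]$, that $u$ is continuous at $0$ and $1$, and that $C$ is generated by
$$H(p)=2\sigma^2(2p-1)\log\frac p{1-p},$$
with $C(\delta_0)=C(\delta_1)=0$. This is the additive Wald measure of Morris and Strack (2019). Since $H''=2\sigma^2/[p^2(1-p)^2]$, our constraint on a *continuous* belief process reads $d\langle p\rangle_t\le\lambda p_t^2(1-p_t)^2\sigma^{-2}dt$. This is exactly the constraint in ES.

### 2.3 Static benchmarks

The unconstrained value is $\operatorname{cav}u(p)=\max_{\pi\in\Pi(p)}\int u\,d\pi$. For a bounded usc payoff $f$ and a price $m>0$, the value of static persuasion with costly information is
$$T_mf(p)=\max_{\pi\in\Pi(p)}\Big\{\int f\,d\pi-mC(\pi)\Big\}.$$
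If $C$ is posterior-separable, then $T_mf=mH+\operatorname{cav}(f-mH)$.

Let $Mf(p)\in[0,\infty]$ be the least $m\ge0$ such that $\int f\,d\pi-f(p)\le mC(\pi)$ for all $\pi\in\Pi(p)$ with $C(\pi)<\infty$. It is the greatest gain per unit of information available at $p$. For $m>0$,
$$Mf(p)\le m\iff T_mf(p)=f(p).$$

**Lemma 1.** Let $f$ be bounded and usc, and let $m>0$.

(a) $T_mf$ is usc and has a Borel selection of optimal splits. It increases in $f$, decreases in $m$, and satisfies $T_m(f+c)=T_mf+c$ and $f\le T_mf\le\sup f$.

(b) $T_mT_mf=T_mf$, and every optimal split is concentrated on $\{T_mf=f\}$.

(c) $M(T_mf)\le\min\{m,Mf\}$.

The proof is in Appendix A.

## 3 The sender's value function

### 3.1 A two-action example

In the leading example of ES, $u(p)=3p-1$ for $p\ge2/3$ and $u(p)=0$ otherwise. When $\lambda$ is small, their sender stops at $2/3$, because a Brownian signal would immediately push the belief below the threshold.

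Our sender has another option. Let $\pi$ split $2/3$ into interior beliefs close to $0$ and $1$. Then $\int u\,d\pi$ is close to $4/3$, which exceeds $u(2/3)=1$. She can stay silent until an exponential clock with rate $\lambda/C(\pi)$ rings, and then run $\pi$. This respects the speed limit and beats stopping, for every $\lambda$.

### 3.2 The Bellman equation

At belief $p$, a plan of this kind raises the expected continuation value at rate $\lambda(\int v\,d\pi-v(p))/C(\pi)$. Optimising over $\pi$ suggests the equation
$$v=u+\frac\lambda r\,Mv.\tag{B}$$
We call $Mv(p)$ the *price of information* at $p$.

The next two lemmata, proved in Appendix B, say that no policy raises a function faster than $M$ allows, and that plans based on exponential clocks are feasible.

**Lemma 2.** Let $f$ be bounded and usc, with $Mf\le b$ for a bounded Borel function $b$. Under any policy, $f(p_t)-\lambda\int_0^tb(p_s)\,ds$ is a supermartingale.

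**Lemma 3.** Let $p\mapsto\pi_p\in\Pi(p)$ be Borel on a Borel set $E\subseteq X$, with $0<C(\pi_p)<\infty$. Consider the process that is absorbed outside $E$, and that at $p\in E$ waits an exponential time of rate $\lambda/C(\pi_p)$ before moving to a draw from $\pi_p$. If its number of moves is bounded, then it is a policy.

### 3.3 Characterisation of the value

Write $U_m=u+\lambda m/r$. Fix an integer $N\ge1$, and let $\varepsilon=\omega/N$ and $m_k=kr\varepsilon/\lambda$, so that $U_{m_k}=u+k\varepsilon$. Starting from the constant function $g_0=\sup u$, define
$$f_k=\min\{g_{k-1},U_{m_k}\},\qquad g_k=T_{m_k}f_k\qquad(k=1,\dots,N).\tag{2}$$
Let $v_N=g_N$.

A bounded usc function $f$ is a *super-solution* if $f(p)\ge U_{Mf(p)}(p)$ at every $p$, and a *sub-solution* if the reverse inequality holds at every $p$.

**Theorem 1 (value).**

(a) The value $v$ is usc and satisfies (B) at every belief. It lies above every sub-solution and below every super-solution, so it is the only bounded usc solution.

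(b) For every $N$, we have $v\le v_N\le v+\omega/N$.

(c) For every $N$, the sender can earn at least $v-2\omega/N$ by running at most $N$ experiments. Each is run after an exponential waiting time and solves one of the static problems in (2).

Part (a) is a comparison principle that needs no continuity of $u$ and no viscosity notion of solution. When $C\le\bar C<\infty$, it also gives $0\le\operatorname{cav}u-v\le\bar C\,Mv\le r\omega\bar C/\lambda$.

*Proof.* **Step 1: $v$ lies below super-solutions.** If $f$ is a super-solution, then $Mf$ is bounded. By Fubini's theorem and Lemma 2, any policy satisfies
$$\int_0^\infty re^{-rt}\,\mathbf E\,u(p_t)\,dt\le\int_0^\infty re^{-rt}\,\mathbf E\Big[f(p_t)-\lambda\int_0^tMf(p_s)\,ds\Big]dt\le f(p_0).\tag{3}$$

**Step 2: $v_N$ is a super-solution.** By Lemma 1, all the functions in (2) are usc, and $Mg_k\le m_k$ for $k=0,\dots,N$. Hence
$$f_k\le g_k\le T_{m_k}g_{k-1}=g_{k-1}.$$
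It follows that $f_k\le f_{k+1}$. Also $f_N=g_{N-1}$, because $U_{m_N}\ge\sup u$. Thus
$$f_1\le\dots\le f_N=v_N=g_N\le\dots\le g_0.\tag{4}$$

Define the *rank* of $p$ as the least $k\ge1$ with $g_{k-1}(p)\le U_{m_k}(p)$. It is at most $N$. If $p$ has rank $k$, then $f_k(p)=g_{k-1}(p)$, so (4) gives $v_N(p)=g_{k-1}(p)$. Moreover,
$$U_{m_{k-1}}(p)\le v_N(p)\le U_{m_k}(p).\tag{5}$$
The first inequality holds for $k=1$ because $g_0=\sup u$. For $k\ge2$, it holds because $f_{k-1}(p)=U_{m_{k-1}}(p)$, by minimality of $k$.

Since $v_N\le g_{k-1}$ with equality at $p$, we have $Mv_N(p)\le Mg_{k-1}(p)\le m_{k-1}$. By (5), $v_N$ is a super-solution. So $v\le v_N$.

**Step 3: a nearly optimal policy.** At beliefs of rank $1$ or $2$, stop. At a belief $p$ of rank $k\ge3$, let $\pi_p$ be a Borel choice of optimal split for $T_{m_{k-2}}f_{k-2}(p)$. Since
$$g_{k-2}(p)>U_{m_{k-1}}(p)\ge f_{k-2}(p),$$
we have $0<C(\pi_p)<\infty$. By Lemma 1(b) and (4), $\pi_p$ is concentrated on beliefs $q$ with
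$$g_{k-2}(q)=v_N(q)=f_{k-2}(q)\le U_{m_{k-2}}(q).$$
These have rank at most $k-1$. So running $\pi_p$ at rate $\alpha=\lambda/C(\pi_p)$ involves at most $N$ moves, and is a policy by Lemma 3.

We have $\int v_N\,d\pi_p-m_{k-2}C(\pi_p)=g_{k-2}(p)\ge v_N(p)$. Together with (5), this gives
$$\alpha\Big(\int v_N\,d\pi_p-v_N(p)\Big)\ge\lambda m_{k-2}\ge r\big(v_N(p)-2\varepsilon-u(p)\big).\tag{6}$$
The policy's payoff $J$ satisfies
$$(r+\alpha)J(p)=ru(p)+\alpha\int J\,d\pi_p$$
at ranks $k\ge3$. At ranks $1$ and $2$, we have $J=u\ge v_N-2\varepsilon$ by (5). Induction on the rank, using (6), gives $J\ge v_N-2\varepsilon$ everywhere.

This proves (c). It also shows that $v\le v_N\le v+2\varepsilon$. So $v_N\to v$ uniformly, and $v$ is usc.

**Step 4: $v$ solves (B).** Clearly $v\ge U_0$. Suppose $0<m<Mv(p)$, so that $T_mv(p)>v(p)$. For large $N$, uniform convergence gives $T_mv_N(p)>v_N(p)$. Hence $Mv_N(p)>m$, and $v_N(p)\ge U_m(p)$ by Step 2. So $v(p)\ge U_m(p)$. Thus $Mv$ is bounded and $v$ is a super-solution.

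Now suppose $m>Mv(p)$. We claim that $v(p)\le U_m(p)$. This is clear if $\lambda m/r\ge\omega$. Otherwise, for large $N$ choose $k=k(N)$ with $m_k\le m$ and $m_k\to m$. Let $\pi_N$ be optimal for $T_{m_k}f_k(p)$. Then
$$v(p)\le g_k(p)=\int f_k\,d\pi_N-m_kC(\pi_N).\tag{7}$$
Since $f_k\le v+2\varepsilon$, this implies $(m_k-Mv(p))\,C(\pi_N)\le2\varepsilon$. So $C(\pi_N)\to0$, and $\pi_N\to\delta_p$ by (C1) and compactness. Since $f_k\le U_m$ and $U_m$ is usc, (7) yields
$$v(p)\le\limsup_N\int U_m\,d\pi_N\le U_m(p).$$
Thus $v$ is a sub-solution.

**Step 5: $v$ lies above sub-solutions.** Let $z$ be a sub-solution. At a maximiser of $z$ we have $Mz=0$, so $z\le g_0$. Suppose $z\le g_{k-1}$. An optimal split for $T_{m_k}z$ is concentrated on $\{Mz\le m_k\}$. On this set $z\le U_{m_k}$, and hence $z\le f_k$. So
$$z\le T_{m_k}z\le T_{m_k}f_k=g_k.$$
By induction $z\le v_N$ for every $N$, and so $z\le v$.

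**Step 6: the error bound.** For $m>0$, we have $\min\{T_mv,U_m\}\le v$. Indeed, $T_mv=v$ where $Mv\le m$, and $U_m\le v$ elsewhere by (B). Now $f_1\le U_0+\varepsilon\le v+\varepsilon$. If $f_k\le v+\varepsilon$, then
$$f_{k+1}\le\min\{T_{m_k}v,U_{m_k}\}+\varepsilon\le v+\varepsilon.$$
Hence $v_N=f_N\le v+\varepsilon$. ∎

## 4 Optimal information provision

### 4.1 The price of information falls

Given a policy $(p_t)$, write $\mu_t=Mv(p_t)$ for the current price.

**Theorem 2 (falling price).** An optimal policy exists. Under every optimal policy:

(a) $\mu_t\le\mu_s$ a.s. for all $s<t$, and $\mathbf E\mu_t\to0$;

(b) the flow payoff $u(p_t)$ is a submartingale.

By (a), the price falls after every realisation of the news, and not just on average. By (b), the sender never lets her expected flow payoff dip for the sake of later gains.

*Proof.* Existence is proved in Appendix C. By Lemma 2,
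$$Y_t=v(p_t)-\lambda\int_0^t\mu_s\,ds$$
is a supermartingale. For $f=v$, the first inequality in (3) is an equality. So a policy is optimal iff $Y$ is a martingale.

Fix an optimal policy and $m>0$. By Lemmata 1(c) and 2, $T_mv(p_t)-\lambda\int_0^t\mu_s\,ds$ is a supermartingale. Subtracting $Y_t$ shows that
$$T_mv(p_t)-v(p_t)$$
is a non-negative supermartingale. If it vanishes at time $s$, then it vanishes a.s. at time $t>s$. That is, $\mu_s\le m$ implies $\mu_t\le m$. Letting $m$ range over the rationals gives $\mu_t\le\mu_s$.

Since $Y$ is a martingale, $\lambda\int_0^\infty\mathbf E\mu_t\,dt\le\omega$. Hence $\mathbf E\mu_t\to0$. Finally,
$$u(p_t)=Y_t+\lambda\int_0^t\mu_s\,ds-\frac\lambda r\mu_t$$
is a martingale plus a non-decreasing process, which proves (b). ∎

Because $Y$ is a martingale, the continuation payoff at each date $t$ is a.s. $v(p_t)$. So the sender needs no commitment over time.

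### 4.2 Slow vs. unconstrained persuasion

The belief converges a.s. to a limit $p_\infty$. Call its law $F$ the *long-run outcome*.

**Proposition 1 (long run).** Suppose that $C$ is bounded, or that we are in the ES setting. Fix any $\lambda>0$ and any optimal policy.

(a) $u(p_\infty)=\operatorname{cav}u(p_\infty)$ a.s. Consequently, if some unconstrained optimum is Blackwell-more informative than $F$, then $F$ is itself an unconstrained optimum.

(b) If there are two states and $C$ is posterior-separable or the Wald measure, then $F$ is an unconstrained optimum.

The proof is in Appendix D. In the two-action example, the state is thus fully revealed in the long run at every speed. More generally, the long-run distortions in Propositions 3–5 of ES vanish once jumps are allowed.

With more states, slowness can distort the long-run outcome in the opposite direction.

**Proposition 2.** Let $C$ be mutual information. There is a problem with three states and four actions that has a unique unconstrained optimum, and in which, for all small $\lambda$, the long-run outcome of every optimal policy is strictly Blackwell-more informative than that optimum.

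*Proof.* Three of the actions guess the state, and pay both players $1$ if correct and $0$ otherwise. The fourth pays the decision-maker $(-1,\frac12,\frac12)$ in the three states, and pays the sender $2$. Ties are broken in the sender's favour. The fourth action is optimal only at $\hat p=(0,\frac12,\frac12)$. So $u(\hat p)=2$, and $u(p)=\max_\theta p(\theta)$ elsewhere.

Then $\operatorname{cav}u(p)=1+2\min\{p(2),p(3)\}$, which equals $u$ only at $\hat p$ and at the vertices $e_1,e_2,e_3$. Take $p_0=(\frac15,\frac25,\frac25)$. The unique unconstrained optimum is
$$\pi^*=\tfrac15\delta_{e_1}+\tfrac45\delta_{\hat p}.$$
Every other split of $p_0$ on these four points is strictly more informative. By Proposition 1(a), it suffices to rule out $F=\pi^*$.

Let $G=v(p_0)-u(p_0)$. If $F=\pi^*$, then $p_t=\mathbf E[p_\infty\mid\mathcal F_t]$ stays on the segment $[e_1,\hat p]$. On this segment, $u(p)=p(2)$ near $p_0$, so $u(p)\le p(2)+K\|p-p_0\|_1^2$ for some constant $K$. Pinsker's inequality gives $\mathbf E\|p_t-p_0\|_1^2\le2\lambda t$. Hence $G\le2K\lambda/r$.

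On the other hand, the even split between $p_0\pm\sqrt\lambda\,(e_2-e_3)$ raises expected $u$ by $\sqrt\lambda$. For small $\lambda$, it contains at most $K'\lambda$ units of information, for a constant $K'$. By (B),
$$\sqrt\lambda-G\le K'\lambda\,Mv(p_0)=K'rG.$$
The two bounds on $G$ are incompatible for small $\lambda$. ∎

## 5 Concealment and the form of news

Throughout this section, $C$ is additive.

### 5.1 Concealment is worthless

Suppose that the sender may learn privately and commit to a rule for disclosure. She could then keep learning while holding results back, and release them later in a burst that exceeds the speed limit.

A *secret policy* consists of a policy $(q_t)$ on a filtration $(\mathcal F_t)$, together with a public filtration $\mathcal G_t\subseteq\mathcal F_t$. The public belief is $p_t=\mathbf E[q_t\mid\mathcal G_t]$, and the stock of concealed information is $S_t=C(q_t\mid\mathcal G_t)$. The payoff is $J=\int_0^\infty re^{-rt}\,\mathbf E\,u(p_t)\,dt$.

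**Theorem 3 (no gain from concealment).** Every secret policy has $J\le v(p_0)$. More precisely,
$$J\le v(p_0)-\int_0^\infty re^{-rt}L(t)\,dt$$
for a Borel function $L$ such that
$$L(t)\ge\mathbf E\min\{T_mv(p_t)-v(p_t),\;mS_t\}\quad\text{for all }t\ge0\text{ and }m>0.$$

The proof is in Appendix E. Since the price falls, information is best used as soon as it is produced. Concealment is strictly harmful whenever the price is positive.

### 5.2 Finitely many actions

Say that there are *finitely many actions* if $u=\max_{a\in\mathcal A}u_a$, where $\mathcal A$ is finite and each $u_a:X\to[-\infty,\infty)$ is concave and usc. This covers every finite-action problem with expected utility, payoffs continuous in the state, and ties broken in the sender's favour. In that case, $u_a$ is her payoff from $a$ where $a$ is optimal for the decision-maker, and $-\infty$ elsewhere. Let $a(p)$ be a Borel choice of maximiser.

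**Theorem 4 (form of news).** Suppose that there are finitely many actions. Let $(q_t)$ be any optimal policy, with price $\mu_t=Mv(q_t)$ and recommendation $a_t=a(q_t)$.

(a) For a.e. $t$, we have $q_t=\mathbf E[q_t\mid a_s,\ s\le t]$ a.s. on $\{\mu_t>0\}$.

(b) Let $\varphi:\Theta\to\mathbf R$ be continuous, and suppose that for some $c>0$,
$$C(\pi)\ge c\operatorname{Var}_{q\sim\pi}\Big(\int\varphi\,dq\Big)\quad\text{for all }\pi.$$
Then the continuous martingale part $x^c$ of $x_t=\int\varphi\,dq_t$ satisfies $\int_0^\infty\mu_t\,d\langle x^c\rangle_t=0$ a.s.

The hypothesis in (b) holds for every $\varphi$ under mutual information, by Pinsker's inequality. It also holds under the Wald measure, and whenever $\Theta$ is finite and $H$ is strongly convex. In these cases, the belief is a purely discontinuous martingale until information loses its value.

*Proof.* Part (b) is proved in Appendix F. For (a), consider the secret policy with $\mathcal G_t=\sigma(a_s:s\le t)$. By Jensen's inequality,
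$$u(p_t)\ge u_{a_t}(p_t)\ge\mathbf E[u(q_t)\mid\mathcal G_t].$$
So $J\ge v(p_0)$. By Theorem 3, for a.e. $t$ these inequalities are a.s. equalities and $L(t)=0$. The latter means that, a.s., either $S_t=0$ or $Mv(p_t)=0$.

Where $S_t=0$, we have $q_t=p_t$. Where $Mv(p_t)=0$, we have
$$\mathbf E[v(q_t)\mid\mathcal G_t]\le v(p_t)=u(p_t)=\mathbf E[u(q_t)\mid\mathcal G_t].$$
There $v(q_t)=u(q_t)$, and so $\mu_t=0$. ∎

Finiteness cannot be dropped. Take three states, let $H$ be the squared distance from the uniform belief, and let $u=\min\{H,c\}$ with $c$ small and $0<H(p_0)<c$. Every policy has $\mathbf E\,u(p_t)\le\min\{H(p_0)+\lambda t,\,c\}$. A diffusion tangent to the level sets of $H$, stopped when $H=c$, attains this bound.

## 6 Costs and stopping

Now let the sender also choose a progressively measurable intensity $i_t\in[0,\lambda]$, subject to
$$C(p_t\mid\mathcal F_s)\le\mathbf E\Big[\int_s^ti_{s'}\,ds'\,\Big|\,\mathcal F_s\Big].$$
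Her flow payoff is a bounded usc function $u(p_t,i_t)$. Redefine
$$U_m(p)=\max_{i\in[0,\lambda]}\{u(p,i)+mi/r\},$$
and read (B) as $v(p)=U_{Mv(p)}(p)$.

**Proposition 3.** Theorem 1 holds in this model. Under any optimal policy, $\mu_t\le\mu_s$ a.s. for all $s<t$.

The proof is in Appendix G.

For instance, let $u(p,0)=\Phi(p)$, and let $u(p,i)=-\kappa(i)/r$ for $i>0$, where $\Phi$ and $\kappa$ are continuous and non-negative. The policy in Theorem 1(c) never resumes once it chooses intensity zero. So $v$ is also the value of learning at flow cost $\kappa$ until an irreversible decision worth $\Phi$. The recursion (2) therefore solves the problem of Zhong (2022), with a cap on intensity, for any state space and any subadditive measure.

## Appendices

### A Proof of Lemma 1

(a) The objective is usc on the compact set $\Delta(X)$, and the set $\{(p,\pi):\bar\pi=p\}$ is closed. So the maximum is attained, is usc in $p$, and has a Borel selection (Bertsekas and Shreve, 1978, Proposition 7.33). The other claims are immediate.

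(b) Take $\pi\in\Pi(p)$, draw $q$ from $\pi$, and let $\rho$ be the selected optimal split at $q$. By (C2),
$$\int T_mf\,d\pi-mC(\pi)\le\int f\,d(\mathbf E\rho)-mC(\mathbf E\rho)\le T_mf(p).$$
Thus $T_mT_mf=T_mf$. If $\pi$ is optimal for $T_mf(p)$, the same display gives $\int T_mf\,d\pi\le\int f\,d\pi$. So $T_mf=f$ holds $\pi$-a.s.

(c) By (b), $M(T_mf)\le m$. If $Mf(p)<m'<m$, then
$$T_{m'}T_mf(p)\le T_{m'}T_{m'}f(p)=T_{m'}f(p)=f(p)\le T_mf(p).$$
So $M(T_mf)(p)\le m'$. ∎

### B Proofs of Lemmata 2 and 3

We use an elementary fact. If $\psi$ is bounded and Borel, then
$$\phi(t+h)-\phi(t)\le h\psi(t)\ \text{ for all }t\ge s,\ h>0\quad\Longrightarrow\quad\phi(t)-\phi(s)\le\int_s^t\psi.\tag{8}$$
Indeed, $\phi(t)-t\sup\psi$ is non-increasing. So increments of $\phi$ are at most the integral of its a.e. derivative, and that derivative is at most $\psi$.

*Lemma 2.* By definition of $M$ and the speed limit,
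$$\mathbf E[f(p_{t+h})\mid\mathcal F_t]-f(p_t)\le\lambda h\,b(p_t).$$
For $A\in\mathcal F_s$, apply (8) to $\phi(t)=\mathbf E[\mathbf 1_Af(p_t)]$ and $\psi(t)=\lambda\mathbf E[\mathbf 1_Ab(p_t)]$. ∎

*Lemma 3.* By the Markov property, it suffices to show that the law of $p_t$, from any starting belief, has that belief as its mean and has $C\le\lambda t$.

Round each waiting time up to a multiple of $t/n$. The result is a discrete-time martingale. In each step from $p\in E$, it runs $\pi_p$ with probability at most $\lambda t/(nC(\pi_p))$, and otherwise stays put. By convexity, each step contains at most $\lambda t/n$ units of information. By (1), the first $n$ steps together contain at most $\lambda t$.

The number of moves is bounded, and a.s. none occurs at time $t$. So the belief after $n$ steps converges a.s. to $p_t$. Now use (C1). ∎

### C Existence of an optimal policy

Let $d$ metrise $X$. By (C1) and compactness, $\int d(q,\bar\pi)\,\pi(dq)\to0$ uniformly as $C(\pi)\to0$. So there is a function $\eta$ with $\eta(0+)=0$ such that the speed limit implies
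$$\mathbf E\,d(p_s,p_t)\le\eta(t-s).\tag{9}$$

Take a maximising sequence of policies $(p^n_t)$. Following Aldous's idea of tracking predictions, set $\pi^n_{s,t}=\operatorname{Law}(p^n_t\mid\mathcal F^n_s)$ for rational $s<t$. The countable family $(p^n_s,\pi^n_{s,t})_{s<t}$ takes values in a compact metrisable space. Along a subsequence, it converges in law to some $(p_s,\pi_{s,t})_{s<t}$. Let $\mathcal H_s$ be generated by the coordinates $p_{s'}$ and $\pi_{s',t'}$ with $s'\le s$.

The conditions $\bar\pi_{s,t}=p_s$ and $C(\pi_{s,t})\le\lambda(t-s)$ are closed, so they hold a.s. in the limit. The identity
$$\mathbf E\Big[\chi\cdot\Big(f(p_t)-\int f\,d\pi_{s,t}\Big)\Big]=0$$
also passes to the limit, for continuous $f$ and continuous functions $\chi$ of the coordinates generating $\mathcal H_s$. Hence $\pi_{s,t}=\operatorname{Law}(p_t\mid\mathcal H_s)$. So $(p_t)$ is a martingale obeying the speed limit at rational times.

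Taking right limits gives a càdlàg martingale on the completion $(\mathcal F_s)$ of $(\mathcal H_{s+})$. By (9), it agrees a.s. with the original at rational times. For real $s<t$, the law $\operatorname{Law}(p_t\mid\mathcal F_s)$ is the a.s. limit of $\pi_{s',t'}$ as first $s'\downarrow s$ and then $t'\downarrow t$ through rational sequences. The first limit uses backward martingale convergence. By (C1), the speed limit holds, so $(p_t)$ is a policy.

By (9), $p^n_t\to p_t$ in law for every $t$. Since $u$ is usc, $\limsup_n\mathbf E\,u(p^n_t)\le\mathbf E\,u(p_t)$. Fatou's lemma shows that $(p_t)$ is optimal. ∎

### D Proof of Proposition 1

Along integer times $n$, Theorem 2 gives $\mu_n\to0$ a.s., and hence $v(p_n)-u(p_n)\to0$. Upper semi-continuity gives $\limsup_n u(p_n)\le u(p_\infty)$.

(a) If $C\le\bar C$, then $\operatorname{cav}u(p_n)\le v(p_n)+\bar C\mu_n$. By Jensen's inequality and Fatou's lemma,
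$$\mathbf E\operatorname{cav}u(p_\infty)\le\limsup_n\mathbf E\operatorname{cav}u(p_n)\le\mathbf E\,u(p_\infty).$$
So $u(p_\infty)=\operatorname{cav}u(p_\infty)$ a.s.

In the ES setting, this equality is trivial when $p_\infty\in\{0,1\}$. On $(0,1)$, the function $T_mv-mH$ is concave by Lemma 1(c), so $T_mv$ is continuous there. For interior $p_\infty$ and $m>0$, we have $\mu_n\le m$ eventually, and therefore
$$T_mu(p_\infty)\le T_mv(p_\infty)=\lim_nT_mv(p_n)=\lim_nv(p_n)\le u(p_\infty).$$
Since $u$ is continuous at $0$ and $1$, two-point splits into interior beliefs approximate the unconstrained optimum. So $T_mu\to\operatorname{cav}u$ as $m\to0$, and the equality follows.

If an unconstrained optimum $\pi^*$ is a mean-preserving spread of $F$, then
$$\int u\,d\pi^*\le\int\operatorname{cav}u\,d\pi^*\le\int\operatorname{cav}u\,dF=\int u\,dF.$$

(b) If $u(p_0)=\operatorname{cav}u(p_0)$, then Theorem 2(b) gives $\mathbf E\,u(p_\infty)\ge\operatorname{cav}u(p_0)$, as required.

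Otherwise, let $P^-<p_0<P^+$ be the nearest beliefs at which $u=\operatorname{cav}u$. Let $\ell$ be the affine function that agrees with $\operatorname{cav}u$ on $[P^-,P^+]$. Then $v\le\ell$, with equality at $P^\pm$. Define $\tilde v=v$ on $[P^-,P^+]$ and $\tilde v=\ell$ elsewhere. This function is usc, and $v\le\tilde v\le\ell$.

We claim that $M\tilde v\le Mv$. Outside $(P^-,P^+)$, we have $\tilde v=\ell$, so $M\tilde v=0$. For $p\in(P^-,P^+)$, put $m=Mv(p)$. On $\{H<\infty\}$, the function $v-mH$ has a supporting line at $p$. So there is a function $\phi$, equal to $mH$ plus an affine function, with $\phi\ge v$ on that set and $\phi(p)=v(p)$.

The convex function $\phi-\ell$ is non-positive at $p$, and non-negative at each of $P^\pm$ that is interior. It is therefore non-negative outside $[P^-,P^+]$. Hence $\phi\ge\tilde v$ on $\{H<\infty\}$, which gives $M\tilde v(p)\le m$.

As in the proof of Theorem 2, $\tilde v(p_t)-v(p_t)$ is now a non-negative supermartingale. It starts at zero, so it stays there. If $p_\infty\notin[P^-,P^+]$, then $v(p_n)=\ell(p_n)$ eventually, so $u(p_\infty)\ge\ell(p_\infty)$. If $p_\infty\in[P^-,P^+]$, then $u(p_\infty)=\ell(p_\infty)$ by (a). Thus $\mathbf E\,u(p_\infty)\ge\ell(p_0)=\operatorname{cav}u(p_0)$. ∎

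### E Proof of Theorem 3

For $S\ge0$, define
$$V(p,S)=\inf_{m\in\mathbf Q,\ m>0}\{T_mv(p)+mS\}.$$
This function is bounded, and concave in $S$. It satisfies $V(p,0)=v(p)$ and $V(p,S)\le v(p)+S\,Mv(p)$. By concavity,
$$V(p,S+S')\le V(p,S)+S'Mv(p)\quad\text{for }S'\ge0.\tag{10}$$
Considering separately the prices below and above a given $m>0$ shows that
$$V(p,S)-v(p)\ge\min\{T_mv(p)-v(p),\;mS\}.\tag{11}$$

For $s<t$, apply (1) with equality twice, using $\mathcal G_s\subseteq\mathcal G_t$ and then $\mathcal G_s\subseteq\mathcal F_s$:
$$C(p_t\mid\mathcal G_s)+\mathbf E[S_t\mid\mathcal G_s]=C(q_t\mid\mathcal G_s)\le S_s+\lambda(t-s).$$
Since $S_0=0$, each $S_t$ is a.s. finite. Since $M(T_mv)\le m$, we get for each rational $m>0$
$$\mathbf E[V(p_t,S_t)\mid\mathcal G_s]\le\mathbf E[T_mv(p_t)+mS_t\mid\mathcal G_s]\le T_mv(p_s)+m\big(S_s+\lambda(t-s)\big).$$
Taking the infimum over $m$ and using (10),
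$$\mathbf E\,V(p_t,S_t)\le\mathbf E\,V(p_s,S_s)+\lambda(t-s)\,\mathbf E\,Mv(p_s).$$

The public belief is a martingale, so its law is continuous outside a countable set of times. All the expectations here are therefore Borel in time. By (8),
$$\mathbf E\,V(p_t,S_t)\le v(p_0)+\lambda\int_0^t\mathbf E\,Mv(p_s)\,ds.$$
Multiply by $re^{-rt}$, integrate, and use (B). This gives the claimed bound with
$$L(t)=\mathbf E[V(p_t,S_t)-v(p_t)].$$
The lower bound on $L$ is (11). ∎

### F Proof of Theorem 4(b)

We sample the recommendation every $h$ units of time, and disclose everything else with a delay of $Kh$. This costs the sender $O(h)$, uniformly in $K$. But it conceals nearly all recent Brownian news, which by Theorem 3 costs an amount of order $Kh$ unless there is no such news.

Rescale $\varphi$ so that $|\varphi|\le1$ and $c=1$. Then $\mathbf E[(x_t-x_s)^2\mid\mathcal F_s]\le\lambda(t-s)$. Hence $d\langle x^c\rangle_t=\beta_t\,dt$ with $0\le\beta\le\lambda$.

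Fix $m>0$, a horizon $\tau>0$ and an integer $K\ge2$. Let
$$\gamma=\min\{T_mv-v,\,m\},$$
which is positive exactly where $Mv>m$. For $h>0$, let $D=Kh$. For $t<0$, set $q_t=q_0$, $\mathcal F_t=\mathcal F_0$, $x^c_t=0$ and $\beta_t=0$.

Call a quantity depending on $t$ and $h$ *small* if its absolute value is dominated by uniformly bounded Borel functions of $t$ whose integrals over bounded intervals vanish as $h\to0$. Positive powers of small non-negative quantities are small. By continuity of translation in $L^1$, the quantity $\mathbf E|f(q_t)-f(q_{t-D})|$ is small for each bounded Borel $f$. So is
$$e(t)=\mathbf P(a_t\ne a_{t-D}).$$

**Step 1: a secret policy.** For $j\ge0$, choose $s_j\in[jh,(j+1)h)$ with $h\,e(s_j)\le\int_{jh}^{(j+1)h}e$. Let
$$\mathcal G_t=\mathcal F_{t-D}\vee\sigma(a_{s_j}:s_j\le t),\qquad p_t=\mathbf E[q_t\mid\mathcal G_t].$$
Given $t$, let $s$ be the last $s_j\le t$, or $0$ if there is none. Then $s\ge t-2h$, we have $\mathcal G_t\subseteq\mathcal F_s$, and $a_s$ is $\mathcal G_t$-measurable. By Jensen's inequality and Theorem 2(b),
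$$\mathbf E\,u(p_t)\ge\mathbf E\,u(q_s)\ge\mathbf E\,u(q_{t-2h}).$$
So $J\ge v(p_0)-2rh\omega$.

Write $y_t=\mathbf E[x_t\mid\mathcal G_t]$. We have $\min\{S_t,1\}\ge\operatorname{Var}(x_t\mid\mathcal G_t)$. Theorem 3 therefore gives
$$\int_0^\tau L(t)\,dt\le2\omega e^{r\tau}h,\qquad L(t)\ge\mathbf E\big[\gamma(p_t)(x_t-y_t)^2\big].\tag{12}$$

**Step 2: $\gamma(p_t)$ is close to $\Gamma=\gamma(q_{t-D})$.** By additivity,
$$\mathbf E\,C(p_t\mid\mathcal F_{t-D})+\mathbf ES_t\le\lambda D.$$
Let $f$ be $v$ or $T_mv$. Then $Mf\le\bar m:=r\omega/\lambda$, so
$$\mathbf Ef(p_t)\le\mathbf Ef(q_{t-D})+\bar m\lambda D,\qquad f(p_t)\ge\mathbf E[f(q_t)\mid\mathcal G_t]-\bar mS_t.$$
Since $q_{t-D}$ is $\mathcal G_t$-measurable, the second inequality shows that $\mathbf E(f(q_{t-D})-f(p_t))^+$ is small. The first then shows that $\mathbf E|f(p_t)-f(q_{t-D})|$ is small. As $\gamma$ is bounded, it follows that $\|\gamma(p_t)-\Gamma\|_4$ is small.

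**Step 3: the recommendations reveal almost no Brownian news.** Let
$$Z=\frac{x^c_t-x^c_{t-D}}{\sqrt D}.$$
Then $\mathbf E[Z\mid\mathcal F_{t-D}]=0$ and $\mathbf EZ^2\le\lambda$. By the Burkholder–Davis–Gundy inequality, $\|Z\|_4$ is uniformly bounded.

Let $B_t$ be the event that $a_{s_j}\ne a_{s_j-D}$ for some $s_j\in(t-D,t]$. Then $\mathbf P(B_t)$ is small, because for any horizon $\tau'$,
$$\int_0^{\tau'}\mathbf P(B_t)\,dt\le D\sum_{s_j\le\tau'}e(s_j)\le K\int_0^{\tau'+h}e .$$
Off $B_t$, each $\mathcal G_t$-measurable variable coincides with an $\mathcal F_{t-D}$-measurable one. So the sign $\zeta$ of $\mathbf E[Z\mid\mathcal G_t]$ agrees off $B_t$ with an $\mathcal F_{t-D}$-measurable $\zeta'$ satisfying $|\zeta'|\le1$. Hence
$$\mathbf E\big|\mathbf E[Z\mid\mathcal G_t]\big|=\mathbf E[(\zeta-\zeta')Z]\le2\sqrt{\lambda\,\mathbf P(B_t)}.$$
Interpolating with the $L^4$ bound shows that $\|\mathbf E[Z\mid\mathcal G_t]\|_2$ is small.

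**Step 4: conclusion.** Let
$$W=\frac{x_t-y_t}{\sqrt D},\qquad W'=\frac{y_t-x_{t-D}}{\sqrt D}.$$
Both have second moment at most $\lambda$. By (12) and $W^2\ge2WZ-Z^2$,
$$L(t)/D\ge\mathbf E[\gamma(p_t)(2WZ-Z^2)].$$
By Step 2 and Hölder's inequality, replacing $\gamma(p_t)$ by $\Gamma$ changes the right-hand side by a small amount.

Since $\Gamma W'$ is $\mathcal G_t$-measurable, Step 3 shows that $\mathbf E[\Gamma W'Z]$ is small. Since $x-x^c$ is orthogonal to $x^c$, we have $\mathbf E[\Gamma(W+W')Z]=\mathbf E[\Gamma Z^2]$. So, up to a small term,
$$\frac{L(t)}D\ge\mathbf E[\Gamma Z^2]=\mathbf E\Big[\gamma(q_{t-D})\,\frac1D\int_{t-D}^t\beta_s\,ds\Big].$$
Integrate over $[0,\tau]$ and let $h\to0$, using (12) and continuity of translation in $L^1$. This gives
$$\int_0^\tau\mathbf E[\gamma(q_t)\beta_t]\,dt\le\frac{2\omega e^{r\tau}}K.$$
As $K$, $\tau$ and $m$ were arbitrary, $\beta_t=0$ a.e. on $\{\mu_t>0\}$. ∎

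### G Proof of Proposition 3

The new $U_m$ is usc in $p$, and non-decreasing and $\lambda/r$-Lipschitz in $m$. It satisfies $U_m\ge\inf u+\lambda m/r$ and $U_0\le\sup u$. Also $v\ge U_0$. Steps 2, 4, 5 and 6 of the proof of Theorem 1 use only these properties of $U$. The remaining arguments change as follows.

*Lemma 2.* The supermartingale becomes $f(p_t)-\int_0^ti_sb(p_s)\,ds$. Indeed,
$$\phi(t+h)-\phi(t)\le\mathbf E\Big[\mathbf 1_Ab(p_t)\int_t^{t+h}i_s\,ds\Big].$$
So $\phi$ minus a linear function is non-increasing. By Lebesgue's differentiation theorem and bounded convergence, $\phi'(t)\le\mathbf E[\mathbf 1_Ab(p_t)i_t]$ for a.e. $t$.

*Step 1.* A super-solution satisfies $u(p,i)\le f(p)-i\,Mf(p)/r$ for all $i$. So (3) holds with $i_s$ in place of $\lambda$.

*Step 3.* At ranks $1$ and $2$, run no experiment and choose an intensity attaining $U_0(p)$. At rank $k\ge3$, take a Borel choice $i(p)$ attaining $U_{m_{k-2}}(p)$, and run $\pi_p$ at rate $i(p)/C(\pi_p)$. Then (6) holds with $i(p)$ in place of $\lambda$ and $u(p,i(p))$ in place of $u(p)$.

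*Lemma 3.* A step of the discrete chain from $p$ contains at most $i(p)t/n$ units of information. The expected sum of these bounds converges to $\mathbf E\int_0^ti(p_s)\,ds$.

Finally, by (3), optimality forces $v(p_t)-\int_0^ti_s\mu_s\,ds$ to be a martingale. So $T_mv(p_t)-v(p_t)$ is again a non-negative supermartingale, and the price falls as in Theorem 2. ∎
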